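\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\BH}{\mathcal B(\ell^2)}
\newcommand{\tv}[1]{[\![#1]\!]}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spec}{sp}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\wstar}{$\mathrm{W}^*$}
\newcommand{\AWstar}{$\mathrm{AW}^*$}

\title[Separable State Spaces and Smallness]{Every \cstar-Algebra with Separable State Space is Small}
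\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a unital \cstar-algebra with weak$^*$-separable state space admits a unital complete isometry into $\BH$. This solves the smallness problem, which Sait\^o had settled for simple \cstar-algebras and for monotone complete factors. It is in fact enough that the algebra be isomorphic, as a Banach space, to a subspace of $\ell^\infty$. The main step uses Ozawa's Boolean-valued factor representation: if a finite \AWstar-algebra has weak$^*$-separable dual, then the factor representing it is a von Neumann algebra with separable predual.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Statements of Results}

Akemann \cite{Ake70} proved in 1970 that a von Neumann algebra with weak$^*$-separable dual acts faithfully on a separable Hilbert space. He asked whether a \cstar-algebra with weak$^*$-separable state space must do the same. Wright \cite{Wri78} showed that it need not, even if it is monotone complete. Two weaker substitutes for a separable representation have been studied since.

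\begin{defn}
A unital \cstar-algebra $A$ is \textbf{almost separably representable} if its state space is weak$^*$-separable. It is \textbf{small} if there is a unital complete isometry $A\to\BH$.
\end{defn}

Small algebras are the setting for Hamana's construction of $2^{\mathfrak c}$ wild factors \cite{Ham01} and for the classification theory of Sait\^o and Wright \cite{SW07,SW15}. Sait\^o \cite{Sai09} showed that $A$ is small exactly when $M_n(A)$ has separable state space for every $n$. In particular, small algebras are almost separably representable. The converse is known as the smallness problem.

\begin{prob}[{\cite{Sai09}, \cite[\S1]{SW13}}]\label{prob}
Is every almost separably representable \cstar-algebra small?
\end{prob}

Equivalently, does separability of the state space pass from $A$ to $M_2(A)$? The difficulty is that a pure state of $M_2(A)$ involves two vectors in a representation of $A$, and approximating each of them by a member of a countable set of states says nothing about the off-diagonal terms.

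The answer is positive for von Neumann algebras by Akemann's theorem, and it is easily seen to be positive for commutative algebras. Sait\^o \cite{Sai09} obtained a positive answer for simple \cstar-algebras and for monotone complete factors. To our knowledge these are the best previous results. We settle the general case, under a hypothesis that involves only the linear-topological structure of $A$.

\begin{maintheorem}\label{thm:A}
For a unital \cstar-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is small.
\item[(ii)] The state space of $A$ is weak$^*$-separable.
\item[(iii)] $A$ is isomorphic, as a Banach space, to a subspace of $\ell^\infty$.
\item[(iv)] There are $c>0$ and states $\varphi_1,\varphi_2,\dots$ on $A$ such that $\sup_k\varphi_k(x)\geq c\|x\|$ for all $x\geq0$.
\end{enumerate}
\end{maintheorem}

For commutative algebras, characterizations of this kind go back to M\"agerl and Namioka \cite{MN80}. One cannot weaken (iii) to the existence of a bounded linear injection into $\ell^\infty$. Indeed, there is a compact space $K$ such that $C(K)^*$ is weak$^*$-separable but its unit ball is not \cite{APR14}.

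Theorem~\ref{thm:A} shows that Akemann's question has a positive answer up to a semisplit quotient. It also gives several permanence properties.

\begin{cor}\label{cor:main}
Let $A$ be a unital \cstar-algebra.
\begin{enumerate}
\item[(i)] $A$ has separable state space if and only if there is a $*$-homomorphism from a unital \cstar-subalgebra of $\BH$ onto $A$ that has a unital completely positive right inverse.
\item[(ii)] If $A$ has separable state space, then so do its injective envelope, its reduced crossed products by countable discrete groups, and $A\otimes_{\min}A_1$ for every unital $A_1$ with separable state space.
\end{enumerate}
\end{cor}

Our second main result is the principal step towards the first. It is a version of Akemann's theorem relative to the center. By a theorem of Ozawa \cite{Oza86}, an \AWstar-algebra $W$ is the algebra of bounded sections of an \AWstar-factor in the Boolean-valued universe over the central projections of $W$. We call that factor the \textbf{internal factor} of $W$.

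\begin{maintheorem}\label{thm:B}
Let $W$ be a finite \AWstar-algebra whose dual is weak$^*$-separable, and let $M$ be its internal factor. Then
\[
\tv{M\text{ is a finite \wstar-factor with separable predual}}=1.
\]
Moreover, $W$ is small if and only if its center is small.
\end{maintheorem}

\subsection{Proof Outline}

The method comes from Arulseelan and Hanson \cite{AH26}, who proved that every \AWstar-algebra is normal. They absorbed the center into the scalars by means of Ozawa's theorem, applied a result on factors inside the Boolean-valued universe, and checked that the relevant data ascend and descend. Earlier uses of this technique close to our subject are Ozawa's work on the trace problem \cite{Oza86} and the work of Ozawa and Sait\^o on regular completions \cite{OS86}.

Condition (iv) of Theorem~\ref{thm:A} passes from $A$ to its regular monotone completion, where the type decomposition is available. The type III summand is isomorphic to its own matrix algebras, which makes it easy to handle. The other summands are controlled by their finite corners. For a finite factor one could now appeal to Akemann's theorem. What remains is a finite algebra whose center may have no normal states, so that direct integral theory does not apply.

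Section~\ref{sec:transfer} treats this case. We first show that the internal factor has a trace and is therefore a von Neumann algebra. If its predual were not separable, internal conditional expectations would produce an uncountable orthogonal family, and a compression of one member of that family would be annihilated by all the given states. So the predual is separable, and an internal dense sequence then descends to countably many states on each matrix algebra. Section~\ref{sec:main} carries out the reduction to the finite case, and Section~\ref{sec:modules} extends the result to Hilbert modules.

\begin{rem}
Sait\^o's theorem on factors cannot simply be transferred, because its hypothesis does not visibly ascend. An internal state corresponds to a center-valued module map on $W$, and a scalar state of $W$ does not determine such a map. We therefore never ascend the given states. Instead we descend the consequences of the internal factor being too large, and test them against the states in the ground model.
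\end{rem}

\subsection*{AI disclosure}
This paper was written by an AI system.

\section{Background}\label{sec:background}

\subsection{Notation and Conventions}

Outside Section~\ref{sec:modules}, all \cstar-algebras are unital. The letter $W$ denotes an \AWstar-algebra, $Z$ its center, and $B=\Proj(Z)$ the complete Boolean algebra of central projections. We write $z(p)$ for the central cover of a projection $p$. A \textbf{central partition} is an orthogonal family in $B$ with join $1$. We call $W$ \textbf{$\sigma$-finite} if every orthogonal family of nonzero projections is countable. Scalars are identified with multiples of the unit.

\subsection{\AWstar-algebras}

We use the standard theory in \cite{Ber72}, including polar decomposition, the parallelogram law, and additivity of equivalence. For self-adjoint $x\in W$ and real $t$ there is a projection $r$, commuting with $x$, such that $xr\geq tr$ and $x(1-r)\leq t(1-r)$. We call it a \textbf{spectral projection of $x$ at $t$}. It is nonzero if $t<\max\spec(x)$.

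\begin{fact}[\cite{Ber72}]\label{fact:aw}
Let $W$ be an \AWstar-algebra.
\begin{enumerate}
\item[(i)] If $W$ is of type III, that is, has no nonzero finite projection, then every nonzero projection $p$ is the join of an orthogonal sequence of projections equivalent to $p$. In particular $M_n(W)\cong W$ for all $n$.
\item[(ii)] If $W$ is finite, there is a unique map $D\colon\Proj(W)\to Z_+$ that is additive on orthogonal pairs, constant on equivalence classes, and equal to the identity on $B$. This \textbf{dimension function} is completely additive and satisfies $D(bp)=bD(p)$ for $b\in B$.
\end{enumerate}
\end{fact}

By the parallelogram law and complete additivity, if $D(q_j)\leq\delta_j$ for scalars $\delta_j$, then $D(\bigvee_jq_j)\leq\sum_j\delta_j$.

\begin{fact}\label{fact:completion}
Every \cstar-algebra $A$ is a unital subalgebra of a monotone complete \cstar-algebra $\overline A$ in which each self-adjoint $x$ is the least upper bound of $\{a\in A_{\mathrm{sa}}:a\leq x\}$ \cite[Theorem~3.1]{Ham81}. A monotone complete \cstar-algebra is an \AWstar-algebra, and its corners and matrix algebras are monotone complete. In such an algebra, the join of an increasing sequence of projections is also its least upper bound among self-adjoint elements \cite{Ham82,SW15}.
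\end{fact}

We need three results about traces and functionals.

\begin{fact}\label{fact:traces}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Pfitzner \cite{Pfi94})} A bounded subset $K$ of the dual of a \cstar-algebra is relatively weakly compact provided that $\sup_{\psi\in K}|\psi(x_n)|\to0$ for every sequence $(x_n)$ of pairwise orthogonal self-adjoint contractions.
\item[(ii)] \textup{(Haagerup \cite[Lemma~2.1]{Haa14})} A \cstar-algebra without a tracial state contains elements $a_1,\dots,a_n$ with $\sum a_i^*a_i=1$ and $\|\sum a_ia_i^*\|<1$.
\item[(iii)] \textup{(Feldman \cite{Fel56}; see also \cite{Wri76})} An \AWstar-factor with a tracial state is a finite \wstar-factor.
\end{enumerate}
\end{fact}

\subsection{Norming families}

\begin{defn}
Let $0<c\leq1$. A countable family $S$ of states on $A$ is \textbf{$c$-norming} if $\sup_{\varphi\in S}\varphi(x)\geq c\|x\|$ for all $x\geq0$. If such a family exists, $A$ is \textbf{$c$-normed}.
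\end{defn}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] Unital subalgebras and nonzero corners of a $c$-normed algebra are $c$-normed. An algebra that is $c$-normed for all $c<1$ is $1$-normed.
\item[(ii)] If $c>1/2$, a $c$-norming family separates points.
\item[(iii)] A countable family $S$ of states on $W$ is $c$-norming if and only if $\sup_{\varphi\in S}\varphi(p)\geq c$ for every nonzero projection $p$. If $W$ is $c$-normed, it is $\sigma$-finite.
\item[(iv)] If $(z_j)$ is a countable central partition of $W$ and each $z_jW$ is $c$-normed (respectively, small), then so is $W$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), restrict the states, discard the zero restrictions and normalize the others. For the second assertion, take the union of families for a sequence of constants tending to $1$.

For (ii), it suffices to consider a self-adjoint $y$ with $\|y\|=1$, and after a change of sign we may assume $1\in\spec(y)$. Then $\sup_\varphi\varphi(1+y)\geq2c>1$, so some $\varphi(y)$ is nonzero.

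For (iii), if $x\geq0$ and $0<t<\|x\|$, then $x\geq tr$ for a nonzero spectral projection $r$. Also, a strictly positive convex combination of the members of a $c$-norming family is a faithful state, which forces $\sigma$-finiteness.

For (iv), the map $x\mapsto(z_jx)_j$ is an injective, hence completely isometric, $*$-homomorphism into $\prod_jz_jW$.
\end{proof}

The next lemma is Sait\^o's criterion \cite{Sai09} in the form that we use.

\begin{lem}[Matrix criterion]\label{lem:criterion}
A \cstar-algebra $A$ is small if and only if $M_n(A)$ is $1$-normed for every $n$.
\end{lem}

\begin{proof}
If $A$ is small, then $M_n(A)$ embeds unitally and isometrically in $\BH$. The vector states given by a countable dense subset of the unit sphere are $1$-norming.

Conversely, every state $\psi$ of $M_n(A)$ is the vector state of some $(\xi_1,\dots,\xi_n)$ in the $n$-fold amplification of a representation $\pi$ of $A$. Compressing $\pi$ to the span of the $\xi_i$ gives a unital completely positive map $\Phi_\psi$ from $A$ to a matrix algebra, with $\|\Phi_\psi^{(n)}(y)\|\geq\psi(y)$ for $y\geq0$. Let $\Phi$ be the direct sum of the $\Phi_\psi$, where $\psi$ runs over a $1$-norming family for each $n$. Then $\Phi$ acts on a separable space and preserves the norms of positive matrices. For $x\in M_n(A)$, the positive matrix
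\[
\begin{pmatrix}\|x\|&x\\x^*&\|x\|\end{pmatrix}
\]
has norm $2\|x\|$, and its image has norm $\|x\|+\|\Phi^{(n)}(x)\|$. So $\Phi$ is a complete isometry.
\end{proof}

\subsection{Ozawa's representation theorem}

Let $V^B$ be the Boolean-valued universe over $B$. We write $\tv\theta\in B$ for the truth value of $\theta$, and $\check I$ for the canonical name of a set $I$.

\begin{fact}[\cite{Bell05}]\label{fact:bvm}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Transfer)} Theorems of $\mathrm{ZFC}$ have truth value $1$.
\item[(ii)] \textup{(Maximum principle)} Given $\theta$, some name $u$ satisfies $\tv{\exists v\,\theta(v)}=\tv{\theta(u)}$.
\item[(iii)] \textup{(Mixing)} Given a partition $(b_i)$ of $1$ and names $u_i$, some name $u$ satisfies $b_i\leq\tv{u=u_i}$ for all $i$.
\item[(iv)] $\tv{\exists i\in\check I\ \theta(i)}=\bigvee_{i\in I}\tv{\theta(\check\imath)}$. Internally, $\check\N$ is the set of natural numbers, and the canonical name of the ground-model $\omega_1$ is an ordinal no larger than the internal $\omega_1$.
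\end{enumerate}
\end{fact}

If $M$ is a \cstar-algebra in $V^B$, a \textbf{bounded section} of $M$ is a name $u$ such that $\tv{u\in M\text{ and }\|u\|\leq\check K}=1$ for some integer $K$. Two sections are identified if they are equal with truth value $1$.

\begin{thm}[{Ozawa \cite[Theorem~5]{Oza86}; see also \cite[\S\S2--3]{AH26}}]\label{thm:ozawa}
Let $W$ be an \AWstar-algebra. There are a name $M$ with $\tv{M\text{ is an \AWstar-factor}}=1$ and a $*$-isomorphism $x\mapsto\widehat x$ from $W$ onto the algebra of bounded sections of $M$, with the following properties for $b\in B$ and $x,y\in W$.
\begin{enumerate}
\item[(i)] $b\leq\tv{\widehat x=\widehat y}$ if and only if $bx=by$.
\item[(ii)] For self-adjoint $x,y$, we have $b\leq\tv{\widehat x\leq\widehat y}$ if and only if $bx\leq by$.
\item[(iii)] $x\in Z$ if and only if $\tv{\widehat x\in\C1}=1$.
\end{enumerate}
\end{thm}

We call $x$ the \textbf{descent} of $\widehat x$. Every descent of a family below is an instance of the following observation.

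\begin{lem}[Descent of witnesses]\label{lem:witness}
Let $I$ be a set and $b\in B$. Suppose that
\[
b\leq\tv{\text{there is a family }u=(u_i)_{i\in\check I}\text{ of contractions in }M\text{ with }\theta(u)}.
\]
Then there are a name $u$ and contractions $x_i\in bW$, for $i\in I$, such that $b\leq\tv{\theta(u)}$ and $b\leq\tv{u_{\check\imath}=\widehat{x_i}}$ for all $i$.
\end{lem}

\begin{proof}
The maximum principle provides $u$. For each $i$, mix $u_{\check\imath}$ on $b$ with $0$ on $1-b$. This gives a bounded section, and $x_i$ is its descent.
\end{proof}

\section{The transfer lemmas}\label{sec:transfer}

In this section $W$ is a finite \AWstar-algebra with dimension function $D$ and internal factor $M$.

Call a positive functional $\psi$ on $W$ \textbf{$D$-continuous} if for every $\eta>0$ there is $\delta>0$ such that $\psi(r)\leq\eta$ for all projections $r$ with $D(r)\leq\delta$. This condition places no restriction on $\psi|_Z$, so it can stand in for normality when $Z$ has no normal states.

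\begin{lem}[Simultaneous continuity]\label{lem:egorov}
Let $\varphi_1,\varphi_2,\dots$ be states on $W$ and let $\gamma>0$. There is a projection $p$ with $D(1-p)\leq\gamma$ such that every functional $\psi_k(x)=\varphi_k(pxp)$ is $D$-continuous.
\end{lem}

For von Neumann algebras, the corresponding step is the removal of singular parts by Takesaki's criterion \cite{Tak59}.

\begin{proof}
Put $s_k(\delta)=\sup\{\varphi_k(q):q\in\Proj(W),\ D(q)\leq\delta\}$ and $s_k=\inf_{\delta>0}s_k(\delta)$. For $k,m\geq1$ choose $0<\delta_{k,m}\leq\gamma2^{-k-m}$ and a projection $q_{k,m}$ such that
\[
s_k(2\delta_{k,m})\leq s_k+\tfrac1m,\qquad D(q_{k,m})\leq\delta_{k,m},\qquad\varphi_k(q_{k,m})\geq s_k-\tfrac1m .
\]
Let $p=1-\bigvee_{k,m}q_{k,m}$. Then $D(1-p)\leq\gamma$.

Suppose that $D(r)\leq\delta_{k,m}$, and let $r'$ be the left support of $pr$. Then $prp\leq r'\leq p$ and $r'\precsim r$. So $r'+q_{k,m}$ is a projection of dimension at most $2\delta_{k,m}$, and
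\[
\psi_k(r)\leq\varphi_k(r')=\varphi_k(r'+q_{k,m})-\varphi_k(q_{k,m})\leq\tfrac2m.\qedhere
\]
\end{proof}

The next two lemmas produce a trace. The idea of obtaining a trace from a faithful state is Wright's \cite{Wri76}, and the fixed point argument is Yeadon's \cite{Yea71}.

\begin{lem}[Traces on central summands]\label{lem:external-trace}
If $\psi$ is a $D$-continuous positive functional, $b\in B$, and $\psi(b)>0$, then $bW$ has a tracial state.
\end{lem}

\begin{proof}
Replacing $\psi$ by $x\mapsto\psi(bx)/\psi(b)$, we may assume that $\psi$ is a $D$-continuous state with $\psi(b)=1$. Let $K$ be the set of states $x\mapsto\psi(uxu^*)$, where $u$ is unitary.

Let $(x_n)$ be pairwise orthogonal self-adjoint contractions. Their supports $p_n$ are pairwise orthogonal, so the finite sums of the $D(p_n)$ are at most $1$. Hence $\psi(D(p_n))\to0$. Given $\eta>0$, choose $\delta$ as in the definition of $D$-continuity, and let $z_n\in B$ be a spectral projection of $D(p_n)$ at $\delta$, taken in $Z$. Then $\delta z_n\leq D(p_n)$ and $D((1-z_n)up_nu^*)\leq\delta$ for every unitary $u$. Therefore
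\[
|\psi(ux_nu^*)|\leq\psi(up_nu^*)\leq\psi(z_n)+\eta\leq\delta^{-1}\psi(D(p_n))+\eta .
\]
By Fact~\ref{fact:traces}(i), $K$ is relatively weakly compact, so its closed convex hull is weakly compact. The unitary group acts on this hull by linear isometries, and the Ryll-Nardzewski theorem gives a fixed point. It is a tracial state with value $1$ at $b$.
\end{proof}

\begin{lem}[Ascent of the trace]\label{lem:internal-trace}
Suppose that countably many states separate the points of $W$. Then $\tv{M\text{ is a finite \wstar-factor}}=1$. If $\tau$ names the tracial state of $M$, then the formula
\[
\tv{\widehat{T(x)}=\tau(\widehat x)1}=1
\]
defines a positive linear map $T\colon W\to Z$ such that $T(xy)=T(yx)$ and $T(r)=D(r)$ for all $x,y\in W$ and all projections $r$.
\end{lem}

\begin{proof}
Let $(\varphi_k)$ separate points, and apply Lemma~\ref{lem:egorov} with $\gamma=1/2$. If $b\in B$ is nonzero, then $D(bp)\geq b/2$, so $bp\neq0$. Thus $\psi_k(b)=\varphi_k(bp)>0$ for some $k$. By Lemma~\ref{lem:external-trace}, every nonzero central summand of $W$ has a tracial state.

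Suppose that $\tv{M\text{ has no tracial state}}\neq0$. Transfer Fact~\ref{fact:traces}(ii) and apply Fact~\ref{fact:bvm}(iv). We obtain a nonzero $b\in B$ and integers $n,m\geq1$ such that, with truth value at least $b$, there are $u_1,\dots,u_n\in M$ with $\sum u_i^*u_i=1$ and $\sum u_iu_i^*\leq1-1/m$. The $u_i$ are contractions, so Lemma~\ref{lem:witness} and Theorem~\ref{thm:ozawa} give $a_1,\dots,a_n\in bW$ with
\[
\sum a_i^*a_i=b,\qquad\sum a_ia_i^*\leq(1-1/m)\,b .
\]
This is incompatible with a tracial state on $bW$. So $M$ has a tracial state with truth value $1$, and transferring Fact~\ref{fact:traces}(iii) proves the first assertion.

For $x\in W$, the name $\tau(\widehat x)1$ is a bounded section. Its descent $T(x)$ lies in $Z$ by Theorem~\ref{thm:ozawa}(iii). The same theorem shows that $T$ is linear, positive and tracial, and is the identity on $Z$. By the uniqueness in Fact~\ref{fact:aw}(ii), $T$ agrees with $D$ on projections.
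\end{proof}

We keep the notation $\tau$ and $T$ for the rest of the section. The next lemma turns internal nonseparability into a statement about $W$.

\begin{lem}[Descent of an orthogonal family]\label{lem:orthogonal}
In the setting of Lemma~\ref{lem:internal-trace}, suppose that $\tv{M\text{ has nonseparable predual}}\neq0$. Then there are a nonzero $b\in B$, an integer $m\geq1$, and self-adjoint contractions $x_\alpha\in bW$ for $\alpha<\omega_1$, such that
\[
T(x_\alpha x_\beta)=0\quad(\alpha\neq\beta),\qquad T(x_\alpha^2)\geq b/m .
\]
\end{lem}

\begin{proof}
We first argue in $\mathrm{ZFC}$. Let $N$ be a finite \wstar-factor with trace $\tau$ and nonseparable predual, and choose self-adjoint $u_\alpha\in N$ for $\alpha<\omega_1$ recursively. The unital von Neumann subalgebra $N_\alpha$ generated by the earlier $u_\beta$ is countably generated and has a faithful normal trace. So it has separable predual, and there is a self-adjoint $y\in N\setminus N_\alpha$. Let $E$ be the trace-preserving conditional expectation onto $N_\alpha$, and put
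\[
u_\alpha=\frac{y-E(y)}{\|y-E(y)\|}.
\]
Then $\tau(u_\alpha u_\beta)=0$ for $\beta<\alpha$, and $\tau(u_\alpha^2)>0$. After passing to an uncountable subfamily and reindexing, there is $m$ with $\tau(u_\alpha^2)\geq1/m$ for all $\alpha$.

Now transfer this statement to $M$. By Fact~\ref{fact:bvm}(iv), a single value of $m$ works on some nonzero $b\in B$, and the internal family can be restricted to the ground-model $\omega_1$. Lemma~\ref{lem:witness} gives the elements $x_\alpha$, and Theorem~\ref{thm:ozawa} gives the stated relations.
\end{proof}

\begin{lem}[Vanishing on orthogonal families]\label{lem:vanishing}
Let $(x_\alpha)$ be self-adjoint contractions in $W$ with $T(x_\alpha x_\beta)=0$ for $\alpha\neq\beta$. If $\psi$ is a $D$-continuous positive functional with $\|\psi\|\leq1$, then $\psi(x_\alpha)=0$ for all but countably many $\alpha$.
\end{lem}

\begin{proof}
Otherwise, after replacing every $x_\alpha$ by its negative if necessary, there is $\eta>0$ with $\psi(x_\alpha)\geq3\eta$ for infinitely many $\alpha$. Choose $\delta$ for this $\eta$ by $D$-continuity, and take $n$ with $1/(n\eta^2)\leq\delta$. Let $y$ be the average of $n$ of these $x_\alpha$. Then
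\[
\|y\|\leq1,\qquad\psi(y)\geq3\eta,\qquad T(y^2)\leq1/n.
\]
Let $r$ be a spectral projection of $|y|$ at $\eta$. Since $\eta^2r\leq y^2$, we have $D(r)=T(r)\leq\delta$. Since $y\leq|y|\leq\eta+r$, it follows that $\psi(y)\leq2\eta$, a contradiction.
\end{proof}

The last transfer lemma supplies states on matrix algebras. This is where the off-diagonal terms are dealt with: all entries are tested against one internal dense sequence.

\begin{lem}[Descent of smallness]\label{lem:descent}
In the setting of Lemma~\ref{lem:internal-trace}, suppose that $\tv{M\text{ has separable predual}}=1$ and that $Z$ is $1$-normed. Then $W$ is small.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:witness} there are contractions $a_1,a_2,\dots\in W$ such that, with truth value $1$, the $\widehat{a_j}$ are dense in the unit ball of $M$ for the norm of $L^2(M,\tau)$. Fix $n$. For $J=(j_1,\dots,j_n)\in\N^n$ define a positive map
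\[
E_J\colon M_n(W)\to Z,\qquad E_J(x)=\sum_{s,t=1}^nT(a_{j_s}^*x_{st}a_{j_t}).
\]
Note that $E_J(1)\leq n$. Let $S$ be a $1$-norming family for $Z$. We claim that the countably many states
\begin{equation}\label{eq:states}
x\longmapsto\frac{\chi(E_J(x))}{\chi(E_J(1))}\qquad\bigl(J\in\N^n,\ \chi\in S,\ \chi(E_J(1))>0\bigr)
\end{equation}
form a $1$-norming family for $M_n(W)$.

Let $x\in M_n(W)$ be positive and let $0<\lambda<\|x\|$. Write $\widehat x$ for the internal matrix $(\widehat{x_{st}})$. Then $\tv{\widehat x\leq\lambda}\neq1$. Indeed, otherwise the entries of the internal square root of $\lambda-\widehat x$ would be bounded sections, and descending them would give $\lambda-x\geq0$.

Internally, $M_n(M)$ acts faithfully on $L^2(M,\tau)^n$, and the scalar multiples of the vectors $\xi_J=(\widehat{a_{j_1}},\dots,\widehat{a_{j_n}})$ are dense in that space. So with nonzero truth value there is $J$ with $\langle\widehat x\xi_J,\xi_J\rangle>\lambda\|\xi_J\|^2$, and then $\xi_J\neq0$. By Fact~\ref{fact:bvm}(iv) and Theorem~\ref{thm:ozawa}(ii), there are a nonzero $b\in B$, a tuple $J$ and an integer $m\geq1$ such that
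\[
bE_J(x)\geq\lambda bE_J(1),\qquad bE_J(1)\geq b/m .
\]
Let $\chi\in S$ and put $t=\chi(1-b)$. Then
\[
\chi(E_J(1))\geq\frac{1-t}{m},\qquad\chi(E_J(x))\geq\lambda\bigl(\chi(E_J(1))-nt\bigr).
\]
If $t<1$, the value of the state \eqref{eq:states} at $x$ is therefore at least $\lambda\bigl(1-nmt/(1-t)\bigr)$. As $S$ is $1$-norming, $t$ can be made arbitrarily small. This proves the claim, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A countable weak$^*$-dense subset of the dual separates the points of $W$, and every functional is a linear combination of four states. So some sequence of states $(\varphi_k)$ separates points. By Lemma~\ref{lem:internal-trace}, $M$ is a finite \wstar-factor with truth value $1$.

Suppose that its predual is nonseparable with nonzero truth value. Take $b$, $m$ and $(x_\alpha)_{\alpha<\omega_1}$ from Lemma~\ref{lem:orthogonal}, and then take $p$ from Lemma~\ref{lem:egorov} with $\gamma=1/(3m)$. By Lemma~\ref{lem:vanishing}, there is an $\alpha$ such that $x=x_\alpha$ satisfies $\varphi_k(pxp)=0$ for all $k$. Hence $pxp=0$. With $q=1-p$, the trace property gives
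\[
T(x^2)=T(xpxp)+T(qxpxq)+T(qx^2q)\leq2T(q)\leq\frac2{3m}.
\]
This contradicts $T(x^2)\geq b/m$. So the predual is separable with truth value $1$.

If $Z$ is small, it is $1$-normed by Lemma~\ref{lem:criterion}, and $W$ is small by Lemma~\ref{lem:descent}. The converse is immediate.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to reduce Theorem~\ref{thm:A} to the finite case. We first pass to an algebra with enough projections.

\begin{lem}[Passage to the completion]\label{lem:completion}
If $A$ is $c$-normed, then so is $\overline A$.
\end{lem}

\begin{proof}
Extend the members of a $c$-norming family to states $\varphi_k$ on $\overline A$. Let $e\in\overline A$ be a nonzero projection and let $0<\varepsilon<1$. By Fact~\ref{fact:completion} there is $a\in A_{\mathrm{sa}}$ with $a\leq e$ and $\max\spec(a)>1-\varepsilon$, since otherwise $e\leq1-\varepsilon$.

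Let $h=f(a)$, where $f$ is continuous, takes values in $[0,1]$, vanishes on $(-\infty,1-\varepsilon]$, and equals $1$ at $\max\spec(a)$. Then $\|h\|=1$ and
\[
h(1-e)h\leq h(1-a)h\leq\varepsilon.
\]
So $\|(1-e)h\|\leq\sqrt\varepsilon$. Since $h^2-eh^2e=(1-e)h^2+eh^2(1-e)$, we obtain $h^2\leq e+2\sqrt\varepsilon$. Thus $\sup_k\varphi_k(e)\geq c-2\sqrt\varepsilon$. Let $\varepsilon\to0$ and apply Lemma~\ref{lem:basic}(iii).
\end{proof}

The constant can be brought close to $1$ at the cost of passing to a corner.

\begin{lem}[Improving the constant]\label{lem:improve}
Let $W$ be $c$-normed, let $q\in W$ be a nonzero projection, and let $0<c'<1$. There is a nonzero projection $p\leq q$ such that $pWp$ is $c'$-normed.
\end{lem}

\begin{proof}
Let $(\varphi_k)$ be $c$-norming. Put $\nu(r)=\sup_k\varphi_k(r)$, and let $c_0\geq c$ be the infimum of $\nu(r)$ over nonzero projections $r\leq q$. Choose a nonzero projection $p\leq q$ with $c'\nu(p)\leq c_0$. For every nonzero projection $r\leq p$,
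\[
\sup_{k:\,\varphi_k(p)>0}\frac{\varphi_k(r)}{\varphi_k(p)}\geq\frac{\nu(r)}{\nu(p)}\geq c'.
\]
By Lemma~\ref{lem:basic}(iii), the normalized restrictions of the $\varphi_k$ to $pWp$ are $c'$-norming.
\end{proof}

To return from a corner, we use the following remark. If $W$ is $\sigma$-finite and $p\neq0$ is a projection, there are countably many nonzero partial isometries $v_j$ with pairwise orthogonal final projections such that
\begin{equation}\label{eq:cover}
v_j^*v_j\leq p,\qquad\bigvee\nolimits_jv_jv_j^*=z(p).
\end{equation}
To see this, take a maximal family with orthogonal final projections and with initial projections under $p$. If $e=z(p)-\bigvee_jv_jv_j^*$ were nonzero, then $eWp\neq0$, and a polar decomposition would enlarge the family.

\begin{lem}[Commutative and type III algebras]\label{lem:III}
Let $W$ be $c$-normed for some $c>0$. If $W$ is commutative or of type III, then $W$ is small.
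\end{lem}

\begin{proof}
In both cases $z(p)\precsim p$ for every nonzero projection $p$. This is trivial if $W$ is commutative. In type III, let $(p_j)$ be orthogonal subprojections of $p$ equivalent to $p$, and take $v_j$ as in \eqref{eq:cover}. Then $v_jv_j^*\precsim p_j$, and additivity of equivalence gives the claim. Thus $z(p)W$ is isomorphic to a corner of $pWp$.

Fix $c'<1$. By Lemmas~\ref{lem:improve} and~\ref{lem:basic}(i), every nonzero central projection dominates a nonzero central projection $z$ for which $zW$ is $c'$-normed. A maximal orthogonal family of such $z$ is a countable central partition, so $W$ is $c'$-normed by Lemma~\ref{lem:basic}(iv). As $c'$ was arbitrary, $W$ is $1$-normed.

In type III we have $M_n(W)\cong W$, so Lemma~\ref{lem:criterion} applies. If $W$ is commutative, a $1$-norming family $(\varphi_k)$ approximates every character in the weak$^*$ topology. Indeed, a state that is close to $1$ on the characteristic function of a small clopen neighbourhood of a point is close to evaluation at that point. Hence $x\mapsto(\varphi_k(x))_k$ is a unital complete isometry into $\ell^\infty\subseteq\BH$.
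\end{proof}

\begin{lem}[Amplification]\label{lem:amplify}
Let $W$ be monotone complete and $\sigma$-finite, and let $p\neq0$ be a projection. If $pWp$ is small, then so is $z(p)W$.
\end{lem}

\begin{proof}
We may assume that $z(p)=1$. Take $v_j$ as in \eqref{eq:cover} and put $q_m=\sum_{j\leq m}v_jv_j^*$. The map $x\mapsto(v_i^*xv_j)_{i,j\leq m}$ identifies $q_mWq_m$ with a corner of a matrix algebra over $pWp$. Fix $n$ and put $Q_m=q_m\otimes1_n$. By Lemmas~\ref{lem:criterion} and~\ref{lem:basic}(i), each algebra $Q_mM_n(W)Q_m$ has a $1$-norming family $S_m$.

The projections $Q_m$ increase and have join $1$ in $M_n(W)$. Let $y\in M_n(W)$ be positive and invertible, and put $\lambda=\sup_m\|Q_myQ_m\|$. Then $y^{1/2}Q_my^{1/2}\leq\lambda$, so $Q_m\leq\lambda y^{-1}$ for all $m$. Fact~\ref{fact:completion} gives $1\leq\lambda y^{-1}$, that is, $\|y\|\leq\lambda$. By continuity, $\|y\|=\sup_m\|Q_myQ_m\|$ for all positive $y$.

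Therefore the states $y\mapsto\varphi(Q_myQ_m)$, for $m\geq1$ and $\varphi\in S_m$, form a $1$-norming family. Lemma~\ref{lem:criterion} shows that $W$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:criterion}, $A$ has a $1$-norming family $S$. Adding scalars shows that $\sup_{\varphi\in S}\varphi(y)=\max\spec(y)$ for every self-adjoint $y$. By the Hahn--Banach theorem, the rational convex combinations of members of $S$ are dense in the state space.

(ii)$\Rightarrow$(iii). If $(\varphi_k)$ is dense in the state space, then $\frac12\|x\|\leq\sup_k|\varphi_k(x)|\leq\|x\|$ for all $x\in A$.

(iii)$\Rightarrow$(iv). There are $c_0>0$ and functionals $f_k$ of norm at most $1$ with $\sup_k|f_k(x)|\geq c_0\|x\|$. Write each $f_k$ as a combination of four states with coefficients of modulus at most $1$. These states form a $(c_0/4)$-norming family.

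(iv)$\Rightarrow$(i). By Lemma~\ref{lem:completion}, $W=\overline A$ is $c$-normed, and so it is $\sigma$-finite. It suffices to show that $W$ is small. By Lemma~\ref{lem:basic}(iv) and a maximality argument, it is enough to find, below any given nonzero central projection $z_0$, a nonzero central projection $z$ with $zW$ small.

If $z_0W$ is of type III, then $z=z_0$ works by Lemma~\ref{lem:III}. Otherwise there is a nonzero finite projection $q\leq z_0$. By Lemma~\ref{lem:improve}, there is a nonzero $p\leq q$ such that the finite \AWstar-algebra $pWp$ is $\frac34$-normed. By Lemma~\ref{lem:basic}(ii), countably many states separate its points. Their span is weak$^*$-dense in the dual, so the dual is weak$^*$-separable. The center of $pWp$ is $\frac34$-normed as well, hence small by Lemma~\ref{lem:III}. Theorem~\ref{thm:B} now shows that $pWp$ is small, and $z=z(p)$ works by Lemma~\ref{lem:amplify}.
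\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $A$ has separable state space, and let $\Phi\colon A\to\BH$ be a unital complete isometry. Then $\Phi^{-1}$ extends to a $*$-homomorphism from $C^*(\Phi(A))$ onto $A$ \cite[Theorem~4.1]{CE77}. Conversely, a unital completely positive right inverse of a $*$-homomorphism is a complete isometry. This proves (i).

For (ii), it suffices to show that the algebras in question are small. A completely positive extension of $\Phi$ to the injective envelope is completely isometric, because the envelope is an essential extension \cite{Ham79}. Minimal tensor products of complete isometries are complete isometries. Finally, let $F_1\subseteq F_2\subseteq\cdots$ be finite sets exhausting a group $G$ that acts on $A$. Compressing the regular representation to these sets gives a unital complete isometry $A\rtimes_rG\to\prod_jM_{|F_j|}(A)$, and this product is small.
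\end{proof}

\section{Hilbert modules}\label{sec:modules}

Condition (iv) of Theorem~\ref{thm:A} is flexible enough to cover ternary rings of operators, that is, closed subspaces $X\subseteq\mathcal B(K,H)$ with $XX^*X\subseteq X$. Up to complete isometry, these include all Hilbert \cstar-modules, all nonunital \cstar-algebras, and all injective operator spaces.

\begin{cor}
A ternary ring of operators $X$ embeds completely isometrically in $\BH$ if and only if it is isomorphic, as a Banach space, to a subspace of $\ell^\infty$.
\end{cor}

\begin{proof}
Necessity holds because $\BH$ embeds isometrically in $\ell^\infty$.

For sufficiency, we may assume that $X\neq0$, that $XK$ spans a dense subspace of $H$, and that $X^*H$ spans a dense subspace of $K$. Let $e_1$ and $e_2$ be the coordinate projections of $H\oplus K$, and let $L$ be the \cstar-algebra generated by $X$, $e_1$ and $e_2$. Then $e_1Le_2=X$.

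Choose $c>0$ and functionals $f_k$ on $X$ of norm at most $1$ such that $\sup_k|f_k(x)|\geq c\|x\|$. Extend $f_k$ to $L$ with the same norm, and write the extension as a matrix coefficient of a representation. This gives a state $\varphi_k$ on $L$ with $|f_k(x)|^2\leq\varphi_k(x^*x)$ for $x\in X$.

Let $a\in e_2Le_2$ be positive with $\|a\|=1$, and let $0<\varepsilon<1$. Since $(a-(1-\varepsilon)e_2)_+\neq0$, there is an element $y$ of norm one in $X(a-(1-\varepsilon)e_2)_+$. Then $x=ya^{1/2}$ lies in $X$ and satisfies $x^*x\leq a$ and $xx^*\geq(1-\varepsilon)yy^*$. Hence $\sup_k\varphi_k(a)\geq c^2(1-\varepsilon)$. After normalizing the restrictions of the $\varphi_k$, we see that $e_2Le_2$ is $c^2$-normed. By symmetry, so is $e_1Le_1$.

Every positive $w\in L$ satisfies $\|w\|\leq\|e_1we_1\|+\|e_2we_2\|$, so $L$ is $(c^2/2)$-normed. By Theorem~\ref{thm:A}, $L$ is small, and restriction gives a complete isometry $X\to\BH$.
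\end{proof}

\end{document}
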